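# The integral homotopy type of the suspension of a simply connected 7-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Li decomposed the suspension of a closed simply connected 7-manifold $M$ after inverting 2. We give an integral decomposition of $\Sigma M$ whenever $H_2(M)$ has no 2-torsion. The manifold need not be spin, and $H_3(M)$ is arbitrary. Apart from three exceptional summands in the spin case, we determine the attaching map of the top cell exactly and obtain a complete set of invariants of $\Sigma M$. Two of these invariants are unstable.

## 1. Introduction

### Known results

Let $M$ be a closed simply connected 7-manifold. Huang and Li [HL, Theorem 1.1] decomposed $\Sigma M$ after inverting 2. At the prime 2 they listed possible homotopy types of the *double* suspension, with undetermined coefficients [HL, Theorem 1.2]. That result assumes that $M$ is spin, that $H_*(M)$ has no 2-torsion, that $\mathrm{Sq}^2$ vanishes on $H^2$, and that the secondary operation detecting $\eta^2$ vanishes.

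To my knowledge these are the best general results on the problem. Membrillo-Solis [MS] treated $S^3$-bundles over $S^4$. For lower dimensions see [ST, CS, LZ], and for classification up to diffeomorphism see [K, CN].

### The invariants

From now on $M$ is smooth and oriented, and **$H_2(M)$ has no 2-torsion**. Topological manifolds are covered by Remark 3.2. Put $G=H_3(M)$, and write $G[2]$ for the kernel of multiplication by 2.

**The class $p$.** Since $H^3(M)$ has no 2-torsion, $w_2(M)$ lifts to a class $c\in H^2(M)$. Take $c=0$ if $M$ is spin, and $c$ primitive otherwise. Let $L$ be the complex line bundle with $c_1(L)=c$. The virtual bundle $TM-3L$ is spin. Let $p\in G$ be the Poincaré dual of its spin characteristic class $\frac{p_1}{2}$. Thus $2p$ is dual to $p_1(M)-3c^2$. Modulo 2, $p$ is dual to $w_4+w_2^2$, the fourth Wu class, which vanishes. Hence $p\in 2G$.

**Self-linking.** For $n=2^s$ and $v\in\mathrm{Hom}(G,\mathbb Z/n)=H^3(M;\mathbb Z/n)$, put
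$$\ell(v)=(v\smile\beta v)[M]\in\mathbb Z/n,$$
where $\beta$ is the integral Bockstein.

**The type.** Adem's stable secondary operation, which detects $\eta^2$, is a homomorphism
$$\Theta:\ker\big(\mathrm{Sq}^2|_{H^2(M;\mathbb Z/2)}\big)\to H^5(M;\mathbb Z/2)/\mathrm{im}\,\mathrm{Sq}^2 .$$
If $M$ is spin, put $\theta(u)=(u\smile\Theta u)[M]\in\mathbb Z/2$. This is well defined because $u\,\mathrm{Sq}^2v=\mathrm{Sq}^2(uv)=0$. The *type* of $M$ is *non-spin*, *even* (spin with $\theta=0$), or *odd* (spin with $\theta\ne0$).

**Two subgroups.** Let $A\subset G$ be the preimage of $\mathrm{Sq}^2_*H_5(M;\mathbb Z/2)\subset G/2G$. Let $K\subset G[2]$ be the image of $\ker\big(\mathrm{Sq}^2_*|_{H_4(M;\mathbb Z/2)}\big)$ under the Bockstein.

### Blocks and splittings

We write $x$ and $y$ for the inclusions of $S^3$ and $S^4$ in the following complexes. The *middle blocks* are
$$P_0=S^4,\qquad P_n=S^4\cup_ne^5\ \ (n\text{ a prime power}),\qquad Q_n=(S^3\vee S^4)\cup_{x\eta+ny}e^5\ \ (n=2^s\geq 2),$$
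and, for even $n$ (including $P_0'=\Sigma^2\mathbb CP^2$), the *primed* blocks
$$P'_n=P_n\cup_{y\eta}e^6,\qquad Q_n'=Q_n\cup_{y\eta}e^6 .$$
Each has $H_4=\mathbb Z/n$, generated by $y$. The remaining *blocks* are
$$S^3,\quad S^5,\quad S^6,\quad \Sigma\mathbb CP^2,\quad E=S^3\cup_{\eta^2}e^6,$$
and the Moore spaces $M(\mathbb Z/n,3)$ and $M(\mathbb Z/n,5)$ for odd prime powers $n$.

Let $X$ be $M$ minus an open disc. It has the homotopy type of a 5-complex. Write $M=X\cup_fe^7$ and $Y=\Sigma X$. We identify the (co)homology of $X$ and $Y$ by suspension.

A *splitting* is a homotopy equivalence $\omega:Y\to W$ to a wedge of blocks. If $M$ is non-spin, we also require $\omega$ to carry the Poincaré dual of $c$ to the fundamental class of a block $S^6$. We denote that block by $S^6_c$ and its inclusion by $\iota_c$.

A splitting gives coordinates $v_j:G\to\mathbb Z/n_j$, one for each middle block. It also gives a class $u_i\in H^2(M;\mathbb Z/2)$ for each block $E$. Choose an even integer $p_j$ representing $v_j(p)$. Choose an integer $\ell_j$ representing $\ell(v_j)$ if $n_j$ is a power of 2, and put $\ell_j=0$ otherwise.

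Let $\nu_4\in\pi_7(S^4)$ be the Hopf map and $\nu$ its stable class. An element of $\pi_7(S^4)$ is determined by its Hopf invariant $a\in\mathbb Z$ and its stable class $s\nu$, where $s\in\mathbb Z/24$. The only constraint is $a\equiv s\pmod 2$. We denote this element by $\nu(a,s)$. Finally, $\nu'\eta$ generates $\pi_7(S^3)=\mathbb Z/2$.

### Results

**Theorem A.** *The manifold $M$ has a splitting. For every splitting there is an integral homotopy equivalence $\Sigma M\simeq W\cup_\phi e^8$, where*
$$\phi=\sum_j y_j\circ\nu(n_j\ell_j,\,p_j)+\begin{cases}\iota_c\,\eta&\text{if $M$ is non-spin,}\\[2pt] \sum_i\theta(u_i)\,x_i\nu'\eta+\delta&\text{if $M$ is spin.}\end{cases}$$
*The term $\delta$ is zero unless $W$ contains $Q_2$, $Q_2'$ or $Q_4$. It consists of a multiple of $x\nu'\eta$ on each such block and a multiple of $[x,y]\eta$ on each $Q_2$.*

Call $M$ *regular* if it is non-spin or has a splitting without these three blocks. This holds if $G$ has no direct summand $\mathbb Z/2$ or $\mathbb Z/4$. It also holds if $\mathrm{Sq}^2$ vanishes on $H^2$, and so for every 2-connected $M$.

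**Theorem B.** *Let $M$ and $N$ be as above, with $N$ regular. Then $\Sigma M\simeq\Sigma N$ if and only if both of the following hold.*

1. *$M$ and $N$ have isomorphic $H_2$, the same type, the same rank of $\mathrm{Sq}^2$ on $H^2$, and the same rank of $\Theta$.*
2. *There is an isomorphism $h:G_M\to G_N$ with the following properties.*
   - *(i) $h(A_M)=A_N$ and $h(K_M)=K_N$.*
   - *(ii) $h(p_M)-p_N$ lies in $12A_N$ in the spin case, and in $6A_N$ in the non-spin case.*
   - *(iii) $\ell_M(vh)\equiv\ell_N(v)\pmod 2$ for all $v:G_N\to\mathbb Z/2^s$. In the spin case the congruence holds modulo 4 whenever $s\ge2$, $v(K_N)=0$, and $v$ takes even values on $A_N$.*

When there is no 2-torsion at all, the top cell meets at most three blocks. Write $mB$ for a wedge of $m$ copies of $B$.

**Corollary C.** *Suppose $H_2(M)=\mathbb Z^l\oplus H$ and $G=\mathbb Z^k\oplus T$, with $H$ and $T$ of odd order. Let $r,b,d$ be the ranks of $\mathrm{Sq}^2|_{H^2}$, $\mathrm{Sq}^2|_{H^3}$ and $\Theta$. Write $p=2mg+t$ with $g\in\mathbb Z^k$ primitive and $t\in T$. Then $\Sigma M\simeq W\cup_\phi e^8$, where*
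$$\begin{aligned}W={}&(l-r-d)S^3\vee(k-b)S^4\vee(k-r)S^5\vee(l-b-d)S^6\\&\vee r\,\Sigma\mathbb CP^2\vee b\,\Sigma^2\mathbb CP^2\vee dE\vee M(H,3)\vee M(T,4)\vee M(H,5),\\ \phi={}&y\circ\nu(0,2m)+\varepsilon\,y'\circ\nu(0,8)+\psi .\end{aligned}$$

- *$y$ is the bottom cell of one $\Sigma^2\mathbb CP^2$ if $g\in A$, and is one $S^4$ otherwise. This term is absent if $k=0$.*
- *$\varepsilon=0$ if $t\in3T$. Otherwise $\varepsilon=1$, and $y'$ is the bottom cell of one $M(\mathbb Z/3^s,4)$, where $3^s$ is the least order of an element of $t+3T$.*
- *$\psi$ is $0$ for even type, $x\nu'\eta$ on one $E$ for odd type, and $\eta$ on one $S^6$ for non-spin type.*

For these manifolds, Corollary C removes the localization from [HL, Theorem 1.1] and shows that case 2(a) of that theorem does not occur. It also replaces the double suspension in [HL, Theorem 1.2] by a single one, drops the hypotheses on $w_2$, $\mathrm{Sq}^2$ and $\Theta$, and determines the coefficients. Theorems A and B allow 2-torsion in $H_3$ as well.

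I do not compute $\delta$ on the three exceptional blocks, and I do not determine $\Sigma M$ at the prime 2 when $H_2(M)$ has 2-torsion.

## 2. Preliminaries

The first lemma is a variant of the co-H-space argument of So and Theriault [ST], also used in [HL].

**Lemma 2.1.** *Let $\omega:\Sigma Z\to\bigvee B$ be an equivalence of simply connected finite complexes. For each summand $B$, let $\omega_B:\Sigma Z\to B$ induce the same map on integral homology as $\mathrm{pr}_B\,\omega$. Then $\omega'=\sum\iota_B\omega_B$ is an equivalence, and*
$$\omega'\circ\Sigma g=\sum\iota_B\,\omega_B\,\Sigma g$$
*for every map $g$ into $Z$.*

*Proof.* The maps $\omega$ and $\omega'$ agree on homology. Precomposition with a suspension is a homomorphism. ∎

We use the following facts from [T]:
$$[\iota_4,\iota_4]=\pm\nu(2,0),\qquad \eta_4^3=\nu(0,12),\qquad \eta_3\nu_4=\nu'\eta,\qquad \langle\eta,2,\eta\rangle=\{6\nu,18\nu\}.$$
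The James–Hopf invariant of $\nu'\eta$ is $\eta^2\in\pi_7(S^5)$. We also have $(m\iota_4)\circ\nu(a,s)=\nu(m^2a,ms)$.

For odd $n$, we have $\pi_5M(\mathbb Z/n,3)=0$, and $\pi_7M(\mathbb Z/n,3)$ injects into the stable group [HL, Lemmas 2.1, 2.5 and 2.7].

Let $R_n\subset\pi_7(S^4)$ be generated by $\nu(2n,0)$ and $\nu(n^2,-n)$. It consists of the $\nu(a,s)$ such that $s$ is a multiple of $n$ in $\mathbb Z/24$, and $a\in n\mathbb Z$ for odd $n$, or $a\in 2n\mathbb Z$ for even $n$.

**Lemma 2.2.**

1. *$\pi_7(E)$ is generated by $x\nu'\eta$. The group $\pi_7(\Sigma\mathbb CP^2)$ is generated by the attaching map of the top cell of $SU(3)$.*
2. *For a middle block $B$, the subgroup $y\circ\pi_7(S^4)$ contains every element killed by the collapse $B\to S^5$. It is all of $\pi_7(B)$ for $B=P_0,P_0',Q_n,Q_n'$.*
3. *In $P_n$ and $P_n'$ we have $yR_n=0$. In $Q_n$ and $Q_n'$ we have*
$$yR_{2n}=0,\qquad y\,\nu(2n,0)=[x,y]\eta,\qquad y\,\nu(n^2,-n)=x\nu'\eta .$$
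*In primed blocks $y\,\nu(0,12)=0$, and in $Q_n'$ also $[x,y]\eta=0$.*
4. *The stable class $y\nu$ has order $\gcd(24,n)$ in $P_n$ and $\gcd(12,n)$ in $P'_n$.*

The 2-primary groups $\pi_7(P_n)$ and $\pi_7(Q_n)$ are computed in [ZP]. We need only the statements above.

*Proof.* We begin with (1) and (2). Suppose $B=B_0\cup e^6$ is $E$ or a primed block. Homotopy excision gives $\pi_7(B,B_0)\cong\pi_7(S^6)$. The boundary of the generator is $x\eta^3$ or $y\eta^2$, which is stably non-zero. Hence $\pi_7(B_0)\to\pi_7(B)$ is onto. Together with $\pi_7SU(3)=0$ [MT], this proves (1) and reduces (2) to unprimed blocks.

For $P_n$ with $n>0$, use the excision isomorphism $\pi_7(P_n,S^4)\cong\pi_7(S^5)$.

By James [J], $\pi_7(Q_n,S^3\vee S^4)$ is generated by two elements: the characteristic map of the 5-cell composed with $\eta^2$, and its relative Whitehead product with $x$. Their boundaries are $x\eta^3$ and $\pm n[x,y]$, so the boundary map is injective. By Hilton's theorem, $\pi_7(Q_n)$ is therefore generated by $y\circ\pi_7(S^4)$, $[x,y]\eta$ and $x\nu'\eta$. Since $x\eta=-ny$,
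$$[x,y]\eta=[x\eta,y]=-n[y,y],\qquad x\nu'\eta=x\eta\nu_4=y\circ(-n\iota_4)\circ\nu_4 .$$
This proves (2) and the last two displayed identities in (3).

Whenever $my=0$ we have $m[y,y]=0$ and $(-my)\circ\nu_4=0$, so $yR_m=0$. This applies with $m=n$ in $P_n$ and with $m=2n$ in $Q_n$. In primed blocks $y\eta=0$, which kills $y\eta^3$ and $[x,y]\eta=[x,y\eta]$. This proves (3).

For (4), the 5-cell kills $n\nu$ and the 6-cell kills $\eta^3=12\nu$. The stable exact sequence of $(B,S^4)$ shows that nothing else is killed. ∎

## 3. The stable attaching map

**Proposition 3.1.** *After replacing $f$ by $-f$ if necessary, we have stably*
$$f=\gamma\circ\eta+\rho\circ\nu .$$
*Here $\rho\in\pi_3^s(X)$ has Hurewicz image $p$, and $\gamma\in\pi_5^s(X)$ has Hurewicz image the Poincaré dual of $c$. If $M$ is spin, then $\gamma=0$.*

*Proof.* Let $\xi=\mathbb R^7-TX$. By Atiyah duality [A], the functor $\Sigma^7D$ takes $M=X/\partial X$ to the Thom spectrum $X^\xi$. It takes the collapse $M\to S^7$ to the inclusion of the bottom cell. Up to sign, it therefore takes $f$ to the connecting map
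$$\partial:X^\xi/S^0\to S^1 .$$
On (co)homology, this duality combined with the Thom isomorphism is Poincaré duality, up to sign.

Since $X$ is a 5-complex, $c$ is induced by a map $X\to\mathbb CP^2$, which we take to be constant if $c=0$. The dual of $p$ is induced by a map $X\to S^4$. Their product deforms to a map $X\to\mathbb CP^2\vee S^4$.

Stable spin bundles over a 5-complex are classified by $\frac{p_1}2$. Hence $\xi$ is pulled back from a rank-zero virtual bundle $\zeta$ on this wedge. On $\mathbb CP^2$, $\zeta$ is the stable normal bundle $\mathbb C^3-3\mathcal O(1)$. On $S^4$ it is a generator of $\pi_4BSO$. By naturality, $\partial$ factors through the connecting map of $\zeta$.

We have $(S^4)^\zeta=S^0\cup_{\pm\nu}e^4$. Atiyah duality for $\mathbb CP^2$ gives
$$(\mathbb CP^2)^\zeta\simeq\Sigma^4D(\mathbb CP^2_+)\simeq(S^0\cup_\eta e^2)\vee S^4 .$$
So the connecting map of $\zeta$ is $(\eta,0,\pm\nu):S^2\vee S^4\vee S^4\to S^1$. Thus $\partial=\eta\,a_2+\nu\,a_4$, where the maps $a_i:X^\xi/S^0\to S^i$ represent $\pm c$ and the dual of $\pm p$. Moreover $a_2=0$ if $c=0$. Dualize, and note that the sign of $\gamma$ is immaterial. ∎

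**Remark 3.2.** For topological $M$, the bundle $\xi+3L$ lifts to the 3-connected cover of $BTop$. Its primary obstruction lies in $H^4(X;\pi_4BTop)$. This group equals $H^4(X)\otimes\pi_4BTop$, since $\pi_4BTop=\mathbb Z\oplus\mathbb Z/2$ and $H^5(X)$ has no 2-torsion. The image of the obstruction in $H^4(X;\mathbb Z/24)$ therefore has an integral lift.

As $\pi_4^s=0$, that image determines the spherical fibration of $\xi+3L$, which thus comes from a spin vector bundle. Define $p$ using the negative of that bundle. Then Proposition 3.1 and all later arguments apply unchanged.

## 4. Existence of a splitting

The reduction below is an unstable instance of the matrix method of Baues and Hennes [BH]. Let $H$ be the torsion subgroup of $H_2(M)$. By duality, $H_4(X)=\mathbb Z^k\oplus H$ and $H_5(X)$ is free.

Take a homology decomposition $X_2\subset X_3\subset X_4\subset X_5\simeq X$ [H, Theorem 4H.3]. Let $X'\subset X_4$ consist of $X_3$ and the $k$ cells for the free part of $H_4$.

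By Chang's theorem [C], a finite 2-connected 5-complex is a wedge of spheres, Moore spaces, copies of $\Sigma\mathbb CP^2$ and $Q_n$, and complexes with 2-torsion in $H_3$. Hence $\Sigma X_3$ and $\Sigma X'$ are wedges of blocks.

For a block $B$ occurring here, or for $B=M(\mathbb Z/n,5)$, put $\Gamma(B)=\ker(\pi_5B\to H_5B)$. The exact sequences of the cell attachments and the facts in Section 2 give:

- $\Gamma(S^3)=\mathbb Z/2$, generated by $x\eta^2$;
- $\Gamma(P_n)=\Gamma(Q_n)=\mathbb Z/2$ for even $n$, generated by $y\eta$;
- $\Gamma(B)=0$ otherwise.

These generators are suspensions and are stably non-zero.

The complex $X_4$ is obtained from $X'$ by coning off a homologically trivial map $M(H,3)\to X_3$. For each block $B$ of $\Sigma X_3$, both $\pi_5B$ and $\ker(\pi_4B\to H_4B)$ are finite 2-groups. As $H$ has odd order, the universal coefficient sequence shows that every homologically trivial map $M(H,4)\to B$ is null. By Lemma 2.1 the suspended attaching map is null. Thus
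$$\Sigma X_4\simeq\Sigma X'\vee M(H,5).$$

By Lemma 2.1 again, $Y$ is obtained from this wedge of blocks by attaching 6-cells along a homomorphism
$$\lambda:H_6(Y)\to\bigoplus_B\Gamma(B).$$
In the non-spin case, the dual of $c$ is primitive, and it is stably spherical by Proposition 3.1. It therefore lies in $\ker\lambda$. Take it as a basis element, which splits off $S^6_c$, and continue with the other 6-cells.

Order the blocks with $\Gamma\ne0$ by
$$P_0>\dots>Q_4>P_4>Q_2>P_2>S^3 .$$
If $B\ge B'$, some map $B\to B'$ carries generator to generator. Such maps are obtained by composing the inclusions $y$, the collapses $Q_n\to P_n$, extensions $P_{2n}\to Q_n$ of $y$, and an extension $P_2\to S^3$ of $\eta$.

Choose a basis of $\operatorname{im}\lambda$ in reduced echelon form, with the blocks listed in decreasing order. Define a self-map of the wedge as follows. On a pivot block, it is the inclusion plus the maps just described to the other blocks in that row. On every other block, it is the inclusion. This map is unipotent on homology, so it is an equivalence. It carries each row to the generator of its pivot block.

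Since $GL_m(\mathbb Z)\to GL_m(\mathbb Z/2)$ is onto, we can choose the 6-cells so that their attaching maps are these distinct generators or zero. This produces blocks $P_n'$, $Q_n'$, $E$ and $S^6$, and so a splitting exists. ∎

## 5. The unstable invariants

For a block $B$, any map $g:Y\to B$ extends to a map $\Sigma M\to B\cup_{g\Sigma f}e^8$ that is an isomorphism on $H^8$. In particular, cup products of positive-degree classes vanish in degree 8 of the target.

For $n=2^s$, the Pontryagin square suspends to the Postnikov square, which is represented by $v\smile\delta v$ on integral cochains [W]. Thus, for $v\in H^4(\Sigma M;\mathbb Z/n)$,
$$\mathfrak P(v)[\Sigma M]=n\,\ell(v)\in\mathbb Z/2n.\tag{1}$$

**Lemma 5.1.** *Let $B$ be a middle block. Let $g:Y\to B$ induce $v:G\to\mathbb Z/n$, and suppose $g\Sigma f=y\,\nu(a,s)$. Then $a\in n\mathbb Z$. If $n$ is a power of 2, then $a\equiv n\ell(v)\pmod{2n}$.*

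*Proof.* Pull the class dual to $y$ back from $B\cup e^8$ to $S^4\cup_{\nu(a,s)}e^8$, where it is integral. This shows that its square is $a$ modulo $n$. When $n$ is a power of 2, it shows that its Pontryagin square is $a$ modulo $2n$. Now pull back to $\Sigma M$ and use (1). ∎

The next two lemmas use the James construction $J=JZ\simeq\Omega\Sigma Z$. Its cells are words in the positive-dimensional cells of $Z$, and its cellular chains form a tensor algebra. Let $J^6$ be its 6-skeleton.

A map $g:Y\to\Sigma Z$ has an adjoint $\bar g:X\to J^6$. Suppose $\alpha_0\in\pi_6(J^6)$ represents the adjoint of $g\Sigma f$ in $\pi_6(J)$. Then
$$\bar gf=\alpha_0+\sum_\tau m_\tau\alpha_\tau\quad\text{in }\pi_6(J^6),\tag{2}$$
where $\tau$ runs over the 7-cells of $J$, with attaching maps $\alpha_\tau$, and the $m_\tau$ are integers.

If $\alpha\in\pi_6(J^6)$ has zero Hurewicz image modulo $n$, then the 7-cell of $J^6\cup_\alpha e^7$ is a cycle modulo $n$. On it we can evaluate a fixed cup product or Steenrod square of classes of degree at most 5. The value is additive in $\alpha$, as the pinch map
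$$J^6\cup_{\alpha+\alpha'}e^7\to J^6\cup_\alpha e^7\cup_{\alpha'}e^7$$
shows. For $\bar gf$ the value can be computed in $M$, and for $\alpha_\tau$ it can be computed in $J$.

**Lemma 5.2.** *Let $M$ be spin. Let $g:Y\to E$ pull the bottom class back to $u\in H^2(M;\mathbb Z/2)$. If $g\Sigma f=m\,x\nu'\eta$, then $m\equiv\theta(u)\pmod2$.*

*Proof.* Take $Z=S^2\cup_{\eta^2}e^5$, with cells $x,w$. Then $J^6=J_3(S^2)\cup Z$, and the 7-cells are $xw$ and $wx$. Take $\alpha_0\in\pi_6J_3(S^2)$ adjoint to $m\nu'\eta$. The Hurewicz map on $\pi_6(J^6)$ is zero, because $H^6(J^6;\mathbb Q)$ is decomposable.

Evaluate $x^*\smile w^*$ modulo 2 on (2). The value on $\bar gf$ is $\theta(u)$, since $\bar g^*w^*\in\Theta(u)$ by naturality and stability. The value on $\alpha_0$ is 0, since $w^*$ vanishes on $J_3(S^2)$. The value on each 7-cell is 1, by the Künneth formula for $Z\times Z$. Hence
$$\theta(u)\equiv m_{xw}+m_{wx}.$$

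The James–Hopf map $JZ\to J(Z\wedge Z)$ carries $J^6$ into $JS^4$. It induces a homomorphism
$$\pi_6(J^6)\to\pi_6(JS^4)=\pi_7(S^5)=\mathbb Z/2,$$
which takes $\alpha_0$ to $m$. On words of length two the James–Hopf map is the collapse to $Z\wedge Z$. Both 7-cells of $Z\wedge Z$ are attached to $S^4$ by $\eta^2$, so $\alpha_{xw}$ and $\alpha_{wx}$ go to 1.

Finally, $\bar gf$ goes to $g'\Sigma f$ for some $g':Y\to S^5$. This is zero by Proposition 3.1, since $\pi_4^s(S^5)=0$ and $\pi_7(S^5)$ is stable. Therefore $m\equiv m_{xw}+m_{wx}$. ∎

Taking $g$ constant shows that $x\nu'\eta\ne0$ in $\pi_7(E)$.

In a splitting, the domain of $\Theta$ is spanned by the bottom classes of the blocks $S^3$ and $E$. So every $u$ in that domain comes from a map $Y\to E$. Adding such maps shows that **$\theta$ is linear**. It also follows that a spin manifold is odd exactly when $g\Sigma f\neq0$ for some $g:Y\to E$.

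**Lemma 5.3.** *Let $M$ be spin and let $n\ge4$ be a power of 2. Let $g:Y\to Q_n$ induce $v:G\to\mathbb Z/n$, and suppose $g\Sigma f=y\,\nu(a,s)$. Then $\ell(v)$ is even and $a\equiv n\ell(v)\pmod{4n}$.*

*Proof.* Take $Z=(S^2\vee S^3)\cup_{x\eta+ny}e^4$, with cells $x,y,z$. Then $\partial z=ny$ and $\mathrm{Sq}^2_*z=x$. The 7-cells of $J$ are $zy$, $yz$, $xxy$, $xyx$ and $yxx$. Take $\alpha_0\in\pi_6J_2(S^3)$ adjoint to $\nu(a,s)$. Its Hurewicz image is $\pm a\cdot yy$. Put $i=m_{zy}$ and $j=m_{yz}$.

Apply the Hurewicz map to (2). We have $H_6(X)=0$, $\partial(zy)=n\,yy$ and $\partial(yz)=-n\,yy$, and the other three cells are cycles. Hence
$$a=\pm n(i-j).$$
In particular, every term of (2) has zero Hurewicz image modulo $n$.

Evaluate $\mathrm{Sq}^2(xy)^*$ on (2). By the Cartan formula it is 1 on $zy$ and 0 on the other 7-cells. It is 0 on $\alpha_0$, and it is 0 on $\bar gf$ because $M$ is spin. Hence $i$ is even. The same argument with $(yx)^*$ shows that $j$ is even.

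Evaluate $y^*\smile z^*=y^*\smile\beta y^*$ modulo $n$. It is 1 on $zy$ and $yz$, and 0 on the other 7-cells and on $\alpha_0$. Hence $\pm\ell(v)\equiv i+j\pmod n$. Since $i$ and $j$ are even, signs do not matter modulo 4, and the lemma follows. ∎

## 6. Proof of Theorem A

Fix a splitting $\omega$ with components $\omega_B:Y\to B$, and put $\phi_B=\omega_B\Sigma f$. By Lemma 2.1, $\Sigma M$ is the mapping cone of $\sum\iota_B\phi_B$. Proposition 3.1 gives, stably,
$$\phi_B=\gamma_B\eta+\rho_B\nu,\qquad\gamma_B\in\pi_6^s(B),\quad\rho_B\in\pi_4^s(B).$$

**Step 1: a move in the non-spin case.** The component on $S^6_c$ is $\eta$. Let $B$ be another block, and let $\alpha\in\pi_6(B)$ have zero Hurewicz image. By Lemma 2.1 we may replace $\omega_B$ by $\omega_B+\alpha\,\omega_{S^6_c}$. This adds $\alpha\eta$ to $\phi_B$ and leaves the coordinates $v_j$ unchanged.

The class $\gamma_B$ has zero Hurewicz image, by the definition of a splitting. We remove $\gamma_B\eta$ as follows.

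- If $B$ is 3-connected, then $\gamma_B$ desuspends to $\pi_6(B)$, so the move removes it.
- If $B=M(\mathbb Z/n,3)$, then $\gamma_B\eta=0$ because $n$ is odd.
- If $B=Q_n$ or $Q_n'$, then $\gamma_B$ comes from $\pi_6^s(Q_n)$. This group is generated by $x\nu$ and $y\eta^2$, because $\eta$ on the 5-cell has non-zero boundary $x\eta^2$. Since $\nu\eta=0$, a multiple of $\alpha=y\eta^2$ suffices.

Thus, whether or not $M$ is spin, we may assume that
$$\phi_B=\rho_B\nu\ \text{ stably, for }B\ne S^6_c,\ S^3,\ E,\ \Sigma\mathbb CP^2.\tag{3}$$

**Step 2: blocks that are not middle blocks.** Let $B$ be $S^5$, an $S^6$ other than $S_c^6$, $M(\mathbb Z/n,3)$ or $M(\mathbb Z/n,5)$. Then $\pi_4^s(B)=0$ and $\pi_7(B)$ injects into the stable group. So $\phi_B=0$ by (3).

For $B=\Sigma\mathbb CP^2$, write $\phi_B$ as $m$ times the attaching map of $SU(3)$. In its cone, the product of the generators of degrees 3 and 5 is $\pm m$ times the top class. Hence $m=0$.

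For $B=S^3$ or $E$, the class $\phi_B$ is a multiple of $x\nu'\eta$. In the non-spin case it is removed by the move with $\alpha=x\nu'$. In the spin case, Lemma 5.2 shows that the coefficient on $E$ is $\theta(u_i)$. For $B=S^3$, apply that lemma to the composite $Y\to S^3\subset E$. Here $0\in\Theta(u)$, so the coefficient is zero.

**Step 3: middle blocks.** Let $B$ be the $j$-th middle block and put $n=n_j$. By (3) and Lemma 2.2(2), we can write $\phi_B=y\,\nu(a,s)$.

Collapse $S^3$ if it is present. Then $\rho_B$ becomes $p_jy$. By Lemma 2.2(4), $s\equiv p_j$ modulo $\gcd(24,n)$, or modulo $\gcd(12,n)$ if $B$ is primed. In the primed case we may change $s$ by 12, so we may assume the first congruence. With Lemma 5.1 this gives
$$\delta_B:=\phi_B-y\,\nu(n\ell_j,p_j)\in yR_n .$$

For $P_n$ and $P'_n$ this subgroup is zero. For $Q_n$ and $Q_n'$ it is generated by $[x,y]\eta$ and $x\nu'\eta$. If $M$ is non-spin, the move removes both.

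Suppose $M$ is spin. In $Q_n'$ we have $[x,y]\eta=0$. In $Q_n$ with $n\ge4$, Lemma 5.3 gives $4n\mid a-n\ell_j$, while $4n\mid n^2$ and $y\,\nu(4n,0)=0$. So unless $B=Q_2$, the class $\delta_B$ is a multiple of
$$x\nu'\eta=y\,\nu(n^2,-n)=y\,\nu(0,-n).$$

If $n\geq8$, then $n$ is a multiple of $2n$ in $\mathbb Z/24$, so this element lies in $yR_{2n}=0$. In $Q_4'$ it vanishes because $y$ kills both $\nu(0,8)$ and $\nu(0,12)$. Only $Q_2$, $Q_2'$ and $Q_4$ remain, with the error terms stated in the theorem. ∎

## 7. Proofs of Theorem B and Corollary C

A splitting writes $G=\bigoplus G_j$. Then $A=\bigoplus A_j$, where $A_j=G_j$ for primed blocks and $A_j=2G_j$ otherwise. The group $K$ is the sum of the $G_j[2]$ over the blocks $P_n$ and $P_n'$.

**Lemma 7.1.** *Suppose $M$ and $N$ satisfy condition 1 of Theorem B, and $h:G_M\to G_N$ satisfies (i). Given a splitting $Y_N\to W$, there is a splitting $Y_M\to W$ with coordinates $v_jh$ and, in the spin case, the same values $\theta(u_i)$.*

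*Proof.* Start with any splitting of $M$. Let $r$ and $d$ be the ranks of $\mathrm{Sq}^2|_{H^2}$ and $\Theta$, and put $q=\dim G[2]/K$. In terms of the Betti numbers $b_i$, the multiplicities of $E$, $S^3$, $\Sigma\mathbb CP^2$, $S^5$ and $S^6$ are respectively
$$d,\qquad b_2-r-d,\qquad r-q,\qquad b_3-r+q,\qquad b_2-d-\dim A/2G.\tag{4}$$
The Moore blocks in degrees 3 and 5 are determined by $H_2$. So the non-middle blocks of the two splittings agree, and we match $S^6_c$ with $S^6_c$.

Self-equivalences of $dE$ realize all of $GL_d(\mathbb Z)$ on $H_3$. The function $\theta$ is linear and vanishes on the classes of the blocks $S^3$. Since the types agree, we can match the values $\theta(u_i)$.

It remains to realize $h$ on the wedge of the middle blocks. Let $U$ be this wedge with its 6-cells omitted. It is the cone of a map $M(G,3)\to qS^3$ given by an element of
$$\mathrm{Ext}\big(G,\pi_4(qS^3)\big)=\mathrm{Hom}\big(G[2],(\mathbb Z/2)^q\big).$$
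This element is a surjection with kernel $K$.

Realize $h$ by an equivalence of Moore spaces. Realize the induced isomorphism of the groups $G[2]/K$ by a self-equivalence of $qS^3$. The resulting square commutes by naturality. It gives an equivalence $U_M\to U_N$ inducing $h$.

Since $x\eta=-ny$ in $Q_n$, we have $\pi_4(U)/2=G/2G$. The 6-cells are attached along a basis of $A/2G$ composed with $\eta$. We have $h(A_M)=A_N$, and changes of basis modulo 2 lift to $\mathbb Z$. Hence the equivalence extends to an equivalence over the 6-cells. ∎

We need one more relation. Let $\tilde\iota$ generate $\pi_6(P_0')=\pi_6^s(P_0')=\mathbb Z$. It has degree 2 on the 6-cell, so stably $\tilde\iota\eta=y\langle\eta,2,\eta\rangle=6y\nu$. Unstably, $\tilde\iota\eta=y\,\nu(a,s)$ by Lemma 2.2(2). This element has finite order, and $a$ is detected by a cup square, so $a=0$. Thus
$$\tilde\iota\,\eta=y\,\nu(0,6)\quad\text{in every primed block.}\tag{5}$$

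**Sufficiency in Theorem B.** Choose a splitting of $N$, without exceptional blocks if $N$ is spin. Take the splitting of $M$ given by Lemma 7.1. Theorem A gives attaching maps $\phi_M,\phi_N\in\pi_7(W)$ with no term $\delta$. They differ by $\sum y_j\,\nu(a_j,s_j)$.

By (iii), $a_j\in2n_j\mathbb Z$. In the spin case $a_j\in4n_j\mathbb Z$ on each block $Q_n$, since its coordinate satisfies the extra conditions in (iii). By (ii), we may choose the representatives $p_j$ so that $s_j$ is divisible by the following number.

| | unprimed | primed |
|---|---|---|
| spin | 24 | 12 |
| non-spin | 12 | 6 |

In the spin case, Lemma 2.2(3) gives $\phi_M=\phi_N$.

In the non-spin case, Lemma 2.2(3), relation (5) and $\nu(0,12)=\eta^3$ give $\phi_M-\phi_N=\alpha\eta$, where $\alpha$ lies in $\pi_6$ of the wedge of middle blocks. Take the self-equivalence of $W$ that is $\iota_c+\alpha$ on $S_c^6$ and the identity on the other blocks. It carries $\phi_N$ to $\phi_M$.

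**Necessity in Theorem B.** An equivalence $\Sigma M\to\Sigma N$ restricts to an equivalence $F:Y_M\to Y_N$ with $F\Sigma f_M=\pm\Sigma f_N$. Put $h=\pm F_*$ on $G$, with the same sign.

Condition 1 and property (i) follow from naturality and stability of the operations involved. Here being spin is detected by $\mathrm{Sq}^2$ into the top degree. The distinction between even and odd is preserved by the criterion following Lemma 5.2.

For (ii), project $Y_N$ to a middle block and collapse $S^3$ if it is present. Call the result $B$. Proposition 3.1, applied to both manifolds, gives a stable equation
$$m\,y\nu=\gamma'\eta .$$
Here $m$ is the corresponding coordinate of $h(p_M)-p_N$, and $\gamma'\in\pi_6^s(B)$.

In the spin case $\gamma'=0$, and Lemma 2.2(4) gives $my\in12A_j$. In the non-spin case, $\gamma'\eta$ vanishes under the collapse to $S^5$. Hence so does $\gamma'$, since $\eta^2\ne0$. Thus $\gamma'$ comes from $P_0$ if $B$ is unprimed, and from $P_0'$ if $B$ is primed. It follows that $\gamma'\eta$ is a multiple of $12y\nu$ or $6y\nu$ respectively. This gives $my\in6A_j$.

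The congruence modulo 2 in (iii) follows from (1).

Now suppose the manifolds are spin and $v:G_N\to\mathbb Z/n$ satisfies the extra conditions in (iii). We construct $g:Y_N\to Q_n$ inducing $v$, block by block. It is constant on non-middle blocks and on $P_m$ for odd $m$. On a middle block with $H_4=\mathbb Z/m$ and $m$ even, choose an integer $t$ representing $v(y)$, and send $y$ to $ty$. This extends over the remaining cells:

- On $Q_m$, send $x$ to $(mt/n)x$. This kills $x\eta+my$.
- On $P_m$ with $m>0$, the condition $v(K)=0$ gives $2n\mid mt$. Hence $mty=0$.
- On a primed block $t$ is even, so $(ty)\eta=0$.

By Lemma 2.2(2), $g\Sigma f_N=y\,\nu(a,s)$ for some $a,s$. Then $gF\Sigma f_M=\pm y\,\nu(a,s)$. Lemma 5.3, applied to $g$ and $gF$, gives $\ell_M(vh)\equiv\ell_N(v)\pmod 4$. ∎

**Proof of Corollary C.** Here $G[2]=0$, so there are no blocks $Q_n$ or $Q_n'$, and all $\ell_j$ vanish. The multiplicities follow from (4) and $\dim A/2G=b$.

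Extend $g$ to a basis of $\mathbb Z^k$ whose reduction modulo 2 contains a basis of $A/2G$. If $t\notin3T$, then $t$ is congruent modulo $3T$ to a signed sum of generators of distinct 3-primary cyclic summands. That sum has order $3^s$ and generates a direct summand. Include it, with a suitable sign, in a cyclic decomposition of $T$.

By Lemma 7.1 these coordinates come from a splitting. As in the proof of that lemma, we may arrange that at most one $\theta(u_i)$ is non-zero. Now apply Theorem A. For odd $n$, the element $y\,\nu(0,p_j)$ of $\pi_7(P_n)$ depends only on $p_j$ modulo $\gcd(n,3)$, which gives the stated form. ∎

## 8. Examples

**Aloff–Wallach spaces.** For coprime $k,l$, let $N=SU(3)/S^1_{k,l}$. It is spin, with $H_2=\mathbb Z$, $p_1=0$ and $G=\mathbb Z/n$, where $n=k^2+kl+l^2$ is odd [KS]. Localized at 2, $X=S^2\cup e^5$. Since $\pi_4(N)=\pi_4SU(3)=0$, the attaching map is $\eta^2$. So $N$ is odd, and
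$$\Sigma N\simeq M(\mathbb Z/n,4)\vee\big(S^3\cup_{\eta^2}e^6\cup_{\nu'\eta}e^8\big).$$
The top cell splits off stably, but not after one suspension. This also shows that $\Theta$ can be non-zero on $H^2$ of a smooth spin 7-manifold, so [HL, Corollary 3.4] needs $\Theta=0$ as a hypothesis.

**2-connected manifolds.** Here $A=2G$ and $K=G[2]$. There are no blocks $Q_n$, so the proof of sufficiency does not use the congruence modulo 4. Thus $\Sigma M$ is classified by $G$, the class $p\in G/24G$, and the functions $\ell$ modulo 2.

For example, plumb copies of the tangent disc bundle of $S^4$ according to $A_1\oplus A_1$ and $D_4$, taking the boundary connected sum in the first case. Both boundaries have $G=(\mathbb Z/2)^2$ and $p=0$. The first has a class with $\ell=1$, while $\ell$ is always even on the second. Their suspensions are therefore not homotopy equivalent. Their double suspensions are equivalent by Theorem A, since $\nu(2,0)$ suspends to zero.
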